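# Locally connected transcendental Julia sets with Siegel disks of almost every rotation number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Julia set of $e^{2\pi i\theta}\sin z$ is locally connected for almost every $\theta$. This follows from a criterion that extends the theorem of Yang, Zhang and Zhang on bounded type Siegel disks. The criterion has no arithmetic hypothesis, and it allows parabolic points and asymptotic values.

## 1. Introduction

An irrational number $\theta=[a_0;a_1,a_2,\dots]$ has *bounded type* if $\sup a_n<\infty$, and *PZ type* if $\log a_n=O(\sqrt n)$. The first class has measure zero and the second has full measure.

### Known results

The Julia set of $e^{2\pi i\theta}z+z^2$ is locally connected for bounded type $\theta$ by Petersen [P1], and for PZ type $\theta$ by Petersen and Zakeri [PZ]. For this quadratic family, Dudko and Lim [DL] bound the preimages of the Siegel disk uniformly in $\theta$. Rational maps with bounded type Siegel disks are treated in [WYZZ].

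For transcendental entire functions, the best general result I know is due to F. Yang, G. Zhang and Y. Zhang [YZZ1, Theorem 1.1]. They prove local connectivity when:

- every Siegel disk has bounded type and is bounded by a quasicircle;
- there are no asymptotic values;
- the postsingular set meets the Fatou set in a compact set, which excludes parabolic points;
- conditions (H1) and (H2) below hold.

This covers $e^{2\pi i\theta}\sin z$ for bounded type $\theta$. They also treat some maps $\lambda ze^z$, again for bounded type [YZZ1, YZZ2]. Su and Yang [SY] construct Sierpiński carpet Julia sets from hairy Siegel disks of high type. All these rotation numbers form a null set. For PZ type $\theta$, G. Zhang [Z] proved that the Siegel disk of $e^{2\pi i\theta}\sin z$ is a Jordan domain, which leaves open the topology of the whole Julia set.

### New results

**Theorem 1.** *Let $\theta$ have PZ type.*

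*(a) The Julia set of $e^{2\pi i\theta}\sin z$ is locally connected.*

*(b) For some $\lambda$ with $|\lambda|>1$, the map $\lambda ze^z$ has a 2-cycle of Siegel disks with rotation number $\theta$, and its Julia set is locally connected.*

The general theorem needs some definitions. A *power map* is a map that becomes $z\mapsto z^m$, $m\ge1$, on the unit disk in conformal coordinates. Let $F:U\to\widehat{\mathbb C}$ be nonconstant and holomorphic on a domain $U\subset\widehat{\mathbb C}$. A point $v$ has *order at most $d$* if, for some disk $B\ni v$, every component of $F^{-1}(B)$ is mapped onto $B$ by a power map of degree at most $d$, unbranched over $B\setminus\{v\}$. The points not of order 1 are the *singular values*. Orbits are followed as long as they are defined.

**Definition.** A *model* is such a map $F$ together with a quasicircle $\Gamma\subset U$ satisfying:

- **(M1)** $F:\Gamma\to\Gamma$ is a homeomorphism conjugate to an irrational rotation.
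- **(M2)** $\Gamma$ has a neighborhood $\mathcal N$ such that no orbit of a singular value meets $\mathcal N\setminus\Gamma$.
- **(M3)** Only finitely many singular values have orbits meeting $\Gamma$, and they have finite order.

A Siegel disk $\Delta=f^p(\Delta)$ of an entire function $f$ is *tame* if $\partial\Delta$ is a Jordan curve in $\mathbb C$ and the following holds. There are a model $(F,\Gamma)$ and a homeomorphism $h$ between neighborhoods of $\partial\Delta$ and $\Gamma=h(\partial\Delta)$, such that $h\circ f^p=F\circ h$ at all points of $\mathbb C\setminus\Delta$ near $\partial\Delta$.

No regularity of $h$ is required, so $\partial\Delta$ need not be a quasicircle.

**Theorem 2.** *Let $f$ be a transcendental entire function with Fatou set $\mathcal F$, Julia set $J$ and set of finite singular values $S$. Assume:*

- ***(H1)*** *$S\cap\mathcal F$ is compact and meets no wandering domain. The set $S\cap J$ is finite, and each of its points is preperiodic or eventually lands on the boundary of a Siegel disk.*
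- ***(H2)*** *The local degrees of $f$, and the numbers of critical points in the Fatou components, are uniformly bounded.*
- ***(H3)*** *Every Siegel disk is tame or is bounded by a quasicircle in $\mathbb C$.*

*Then $J$ is locally connected if and only if*

$(*)$ *no orbit of an asymptotic value meets the closure of a periodic Fatou component.*

This contains [YZZ1, Theorem 1.1]. It also gives the extension to parabolic points proposed at the end of [YZZ1, §3]. I do not prove that every Jordan Siegel disk is tame.

The main step is the following theorem.

**Theorem 3.** *Let $(F,\Gamma)$ be a model and $\Omega$ a component of $\widehat{\mathbb C}\setminus\Gamma$. Suppose that every neighborhood of some $c\in\Gamma$ contains two points of $\Omega$ with a common image in $\Omega$. Then there is $\varepsilon>0$ such that for every $\eta>0$ there is $\nu$ with the following property. If $Y$ is connected and each of $Y,F(Y),\dots,F^\nu(Y)$ lies in $\Omega$ and in some $\varepsilon$-disk centered on $\Gamma$, then $\operatorname{diam}Y<\eta$.*

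The rotation number and the number of critical points on $\Gamma$ are arbitrary. The corresponding statements in [WYZZ, YZZ1] assume bounded type.

The proof compares diameters with areas. The sets of points that first cross $\Gamma$ at time $j$ are disjoint, so their areas are summable. At a well chosen time $k$ we cover $F^k(Y)$ by disks, boundedly many at each scale, whose pullbacks contain a definite proportion of such points. The choice of $k$ serves two purposes. It avoids the almost parabolic regions created by large $a_n$, and it makes the areas decay geometrically from scale to scale.

## 2. Pullbacks and real bounds

In §§2–3 we work under the hypotheses of Theorem 3. Note that $c$ is a critical point. On the sphere we use the spherical metric. Let $\Omega^*$ be the other side of $\Gamma$.

Choose a quasiconformal homeomorphism $\Psi$ of the sphere with $\Psi(\mathbb D)=\Omega$ and $\Psi(1)=c$. Put $\psi(z)=\Psi(e^{2\pi iz})$, so that the upper half-plane $\mathbb H$ corresponds to $\Omega$. On a strip around $\mathbb R$, the map $F$ lifts to a map $G$ with $G(z+1)=G(z)+1$.

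Let $\theta$ be the translation number of $G$ on $\mathbb R$. For an interval $I$, write $|I|$ for its Euclidean length and $\sigma(I)$ for its length in the coordinate where $G$ is $x\mapsto x+\theta$. We also use $\sigma$ on $\Gamma$. Put
$$\mathcal O_m=\{G^a(0):0\le a\le m\}+\mathbb Z .$$

Let $p_n/q_n$ be the convergents of $\theta$ and $\ell_n=|q_n\theta-p_n|$. We use these standard facts:

- $q_{n+2}\ge2q_n$, and hence $\sum_{j\le n}q_j\le4q_n$.
- Any $q_{n+1}$ consecutive points of an orbit of the rotation are $\ell_n$-separated.
- Any $q_n+q_{n+1}$ consecutive points meet every closed arc of length $\ell_n$.

We also use three standard distortion facts.

**(K1)** Let $g$ be a proper map of degree at most $D$ between hyperbolic simply connected domains. If a set has hyperbolic diameter at most $R$, the components of its preimage have hyperbolic diameter at most $C(D,R)$, and $C(D,R)\to0$ as $R\to0$. Indeed, for a Blaschke product, $|g(z)|\le r$ forces $z$ to lie within pseudo-hyperbolic distance $r^{1/D}$ of a zero.

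**(K2)** (Koebe.) Let $V$ be simply connected, with complement of diameter bounded below. The hyperbolic $R$-ball about $w\in V$ lies between two disks centered at $w$ whose radii are comparable to $\operatorname{dist}(w,\partial V)$. The constants depend on $R$, and the outer one tends to $0$ with $R$.

**(K3)** The map $\psi$ is uniformly quasisymmetric on small disks near $\mathbb R$. So it preserves comparability of short intervals that meet. It also preserves boundedness and smallness of hyperbolic distances in such disks, and so does its local inverse. We use this without comment.

**Lemma 2.1.** *There are $\sigma_0>0$ and $d$ with the following property. Let $V_0\subset\mathcal N$ be a Jordan domain meeting $\Gamma$ in one arc $I$, with $\sigma(I)<\sigma_0$. Let $V_{j+1}$ be a component of $F^{-1}(V_j)$ for each $j$.*

*(a) Each $F:V_{j+1}\to V_j$ is a power map of degree at most $d$. The set $V_j\cap\Gamma$ is empty or equals $(F|_\Gamma)^{-j}(I)$.*

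*(b) If $\sigma(I)\le L\ell_n$ and $m\le Lq_{n+1}$, then $F^j:V_j\to V_0$ has degree at most $D(L)$ for $j\le m$. If moreover $V_m\cap\Gamma=\emptyset$, this holds for all $j$.*

*Proof.* Let $S_0$ be the finite set in (M3), with orders at most $d$. Choose $b$ with $F^b(S_0)\subset\Gamma$, and put $Z=\bigcup_{i\le b}F^i(S_0)$. By (M2), every singular value in $V_j$ belongs to $S_0$, and $F^j(V_j\cap Z)\subset I$.

Choose $\sigma_0<1/2$ smaller than every nonzero $\sigma$-distance between points $F^j(z),F^j(z')\in\Gamma$ with $z,z'\in Z$. This is possible because these distances are constant for $j\ge b$.

We show by induction that $V_j$ is simply connected and $F^j$ is injective on $V_j\cap(\Gamma\cup Z)$. If this holds for $j$, then $V_j$ contains at most one point of $Z$, hence at most one singular value. By the classification of coverings of a punctured disk, $F:V_{j+1}\to V_j$ is a power map of degree at most $d$.

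Suppose two distinct points of $V_{j+1}\cap(\Gamma\cup Z)$ had the same image $v$. One of them lies in $Z\setminus\Gamma$, so $v\in Z$. The branch value also lies in $Z$, so it equals $v$. But the branch value has only one preimage. This completes the induction.

The second assertion of (a) holds because $(F|_\Gamma)^{-j}(I)$ is connected.

For (b), suppose $j\ge b$ and $V_j$ contains a singular value. Then $V_{j-b}$ contains some $z\in F^b(S_0)\subset\Gamma$, and $F^{j-b}(z)\in I$. Each such $z$ visits $I$ at most $(L+2)^2$ times up to time $m$. If $V_m$ misses $\Gamma$, so do all further pullbacks, and there is no such $j\ge m+b$. So the number of branched steps is bounded in terms of $L$. ∎

These domains omit a definite part of $\Gamma$, so (K2) applies to them.

An *$M$-disk over* an open interval $I$ is an open round disk $T$ with $T\cap\mathbb R=I$ whose center has height between $0$ and $M|I|$. We write $sT$ and $sI$ for the dilations by $s$ about the midpoint of $I$.

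**Lemma 2.2.** *Let $T$ be a small $M$-disk. Let $V$ be a component of $F^{-j}(\psi(2T))$ of degree at most $D$, and let $V'\subset V$ be a component of $F^{-j}(\psi(T))$. Then, with $C=C(M,D)$:*

*(a) $\operatorname{diam}V'\le C\operatorname{dist}(w,\partial V)$ for all $w\in V'$. In particular, if $V'$ meets $\Gamma$, then $\operatorname{diam}V'\le C\operatorname{diam}(V\cap\Gamma)$.*

*(b) $(\operatorname{diam}V')^2\le C\operatorname{area}\{w\in V:F^j(w)\in\Omega^*\}$.*

*Proof.* The hyperbolic diameter of $T$ in $2T$ is bounded in terms of $M$, so (a) follows from (K1) and (K2).

The set $\psi(T)\cap\Omega^*$ contains a hyperbolic ball of $\psi(2T)$ of radius $r(M)>0$. Let $w\in V'$ be a preimage of its center. By the Schwarz lemma, $F^j$ maps the hyperbolic $r(M)$-ball of $V$ about $w$ into $\Omega^*$. Now (K2) and (a) give (b). ∎

The next lemma is a form of the Herman–Świątek real bounds; see [P2] for quasicircles. We prove the version we need.

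**Lemma 2.3.** *For each integer $L\ge2$ there is $C$ such that the following holds for all large $n$. Let $I\subset H$ be intervals with $\sigma(H)\le L\ell_n$. Then $|H|\le C|I|$ provided that either*

*(a) $\sigma(I)\ge2\ell_n$, or*

*(b) the endpoints of $I$ are distinct points of $\mathcal O_{Lq_{n+1}}$.*

*Proof.* (a) Work modulo 1. Let $I_0$ have the least Euclidean length among intervals of $\sigma$-length $\ell_n$, and put $I_j=G^{-j}(I_0)$. The two neighbors of $I_j$ of the same $\sigma$-length are $I_{j\pm q_n}$. By minimality, the endpoints of $2I_0$ lie in the neighbors of $I_0$.

Pull back the disk with diameter $2I_0$ along $\Gamma$. Lemmas 2.1(b) and 2.2(a) give
$$|I_j|\le C|I_{j\pm q_n}|\qquad(0\le j\le(2L+3)q_{n+1}).$$
Choose $j\in[Lq_n,(L+2)q_{n+1}]$ such that $\overline{I_j}$ meets $H$. The intervals $I_{j+sq_n}$, $|s|\le L$, have comparable lengths and their closures cover $H$. One of them lies in $I$.

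(b) Let $H(x,s)$ be the closed interval of $\sigma$-radius $s\ell_n$ about $x$. Suppose that $|I|/|H|\to0$ along a sequence with $n\to\infty$. Modulo 1, write the endpoints of $I$ as $x=G^a(0)$ and $G^{a+q}(0)$, where $q\ge1$ and $a+q\le Lq_{n+1}$.

By (a), the hyperbolic diameter of $I$ in the disk with diameter $H(x,L)$ tends to $0$. Pull this disk back $a$ times along $\Gamma$. Lemma 2.1(b), (K1) and (K2) give
$$\operatorname{dist}(c,F^q(c))=o(r),\qquad r:=\operatorname{diam}\psi(H(0,L)).$$

Let $B$ be the disk with diameter $H(0,L+2)$. By (a), $\operatorname{diam}\psi(B)=O(r)$, and $H(0,L)$ has bounded hyperbolic diameter in $B$. Let $V$ be the $q$-th pullback of $\psi(B)$ along $\Gamma$. The arc $(F|_\Gamma)^{-q}\psi(H(0,L))$ contains $c$ and has bounded hyperbolic diameter in $V$. By (a), its diameter is comparable to $r$. Hence $V\supset B(c,\kappa r)$ for a fixed $\kappa>0$.

Since $(F^q)'(c)=0$, Cauchy's estimate gives, in a local coordinate,
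$$|F^q(z)-c|\le o(r)+C|z-c|^2/r\qquad(|z-c|\le\kappa r/2).$$
So $F^q$ maps some disk about $c$ compactly into itself, and the $F^q$-orbit of $c$ converges. This contradicts (M1). ∎

## 3. Proof of Theorem 3

### 3.1. Itineraries

Near $0$, the map $G$ is topologically a power map. So, near $0$, the set $\mathbb H\cap G^{-1}(\mathbb H)$ consists of finitely many sectors, each mapped injectively. By hypothesis there are at least two. Hence the sector $S_+$ adjacent to the positive axis differs from the one adjacent to the negative axis. Between them lie points mapped into the lower half-plane.

Fix a small $r_0>0$ and then a much smaller $r_1>0$. On
$$\Sigma=\{z:0<\operatorname{Im}z<r_1,\ \operatorname{Im}G(z)>0\}$$
define an integer $N(z)$ as follows.

- If $\operatorname{dist}(\operatorname{Re}z,\mathbb Z)>r_0$, put $N(z)=\lfloor\operatorname{Re}z\rfloor$.
- If $|\operatorname{Re}z-m|<2r_0$ with $m\in\mathbb Z$, put $N(z)=m$ when $z-m\in S_+$, and $N(z)=m-1$ otherwise.

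The two rules agree when $r_1$ is small. The function $N$ is locally constant, and
$$\operatorname{dist}\big(z,[N(z),N(z)+1]\big)\to0\quad\text{uniformly as }\operatorname{Im}z\to0. \tag{1}$$

After lifting and renaming $\varepsilon$, we consider connected sets $Y_j=G^j(Y_0)\subset\mathbb H\cap B(x_j,\varepsilon)$ for $j\le\nu$, with $x_j\in\mathbb R$. The number $\varepsilon\ll r_1$ is fixed in §3.4. For $j<\nu$, let $N_j$ be the value of $N$ on $Y_j$. Given a time $k<\nu$, put
$$E_j=G^{k-j}\big([N_j,N_j+1]\big)\qquad(j\le k).$$
The endpoints of $E_j$ lie in $\mathcal O_{k-j}$.

Let $\alpha_j$ be the area of the set of points whose $F$-orbit first enters $\Omega^*$ at time $j$. These sets are disjoint, so $\sum\alpha_j<\infty$. Write
$$A[a,b]=\sum_{a<j\le b}\alpha_j .$$

### 3.2. The estimate for one disk

By (M2), the inverse branch of $F^{k-m}$ taking $\psi(Y_k)$ to $\psi(Y_m)$ is univalent on $\psi(\mathbb H\cap B(x_k,r_1))$. Let $T$ be a small disk meeting $Y_k$. Since $T\cap\mathbb H$ is connected, this branch selects one component $T^{(m)}$ of $F^{-(k-m)}(\psi(T))$.

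If finitely many such disks cover $Y_k$, connectedness gives
$$\operatorname{diam}\psi(Y_0)\le\sum_T\operatorname{diam}T^{(0)}. \tag{2}$$

**Lemma 3.1.** *Given $M$, there is $C$ such that the following holds for all large $i$. Let $T$ be an $M$-disk over $I$ that meets $Y_k$. Suppose that $\sigma(4I)\le100\ell_i$ and $0\le k-m\le100q_{i+1}$, where $m\ge0$.*

*(a) If $(2T)^{(m)}$ misses $\Gamma$, then $\operatorname{diam}T^{(0)}\le C\sqrt{A[m,k]}$.*

*(b) If $(2T)^{(m)}$ meets $\Gamma$, then $2I$ meets $E_j$ for all $m\le j<k$, and $\operatorname{diam}(2T)^{(m)}\to0$ uniformly as $i\to\infty$.*

*Proof.* (a) By Lemma 2.1(b), $F^k$ has bounded degree on $(2T)^{(0)}$. For $j\le m$, the domain $(2T)^{(j)}$ misses $\Gamma$ and meets $\psi(Y_j)$, so it lies in $\Omega$. Thus a point $w\in(2T)^{(0)}$ with $F^k(w)\in\Omega^*$ first enters $\Omega^*$ at a time in $(m,k]$. Apply Lemma 2.2(b).

(b) For $m\le j\le k$, the domain $(2T)^{(j)}$ meets $\Gamma$. The domain $(4T)^{(j)}$ has bounded degree and meets $\Gamma$ in an arc of $\sigma$-length at most $100\ell_i$. By Lemma 2.2(a), all the $(2T)^{(j)}$ are uniformly small.

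Let $T_j$ be the lift of $(2T)^{(j)}$ that meets $Y_j$. Then $G(T_j)=T_{j+1}$, and $I_j:=T_j\cap\mathbb R$ equals $G^{j-k}(2I)$. We must show that $I_j$ meets $[N_j,N_j+1]$.

This is clear if the real parts of the points of $T_j$ stay more than $r_0$ away from $\mathbb Z$. It is also clear if $I_j$ contains an integer. In the remaining case, $T_j$ is near an integer and contains no critical point. Then $G:T_j\to T_{j+1}$ is a homeomorphism by Lemma 2.1(a).

The set $T_{j+1}\cap\mathbb H$ is connected, because the domain $T_{j+1}$ meets $\mathbb R$ in one interval. Its preimage in $T_j$ is therefore connected. This preimage misses $\mathbb R$ and meets $Y_j$, so it lies in $\Sigma$, and $N=N_j$ on it. Its closure contains $I_j$. By (1), $I_j\subset[N_j,N_j+1]$. ∎

### 3.3. Choosing the time

A *window* is an interval of times $[a,b]$, and its length is $b-a$. Call it *regular* if the intervals $G^{-j}[N_j,N_j+1]$, $a\le j\le b$, have a common point. In an irregular window, two of these intervals are disjoint. In the rotation coordinate they are $[N_j-j\theta,\,N_j-j\theta+1]$.

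An *$i$-crossing* is a window $[t,t+q_i]$ with $N_{t+q_i}-N_t\ne p_i$. For large $i$ we have two facts.

**(C1)** *If an $i$-crossing is regular and $k\ge t+q_i$, then $E_t\cap E_{t+q_i}$ has $\sigma$-length $\ell_i$.*

Indeed, the two unit intervals differ by a translation by $e\pm\ell_i$, where $e$ is a nonzero integer.

**(C2)** *Every regular window of length $3q_{i+1}$ contains an $i$-crossing.*

Since $\theta$ is irrational, the common intersection is not a single point. So $N_j=\lfloor y+j\theta\rfloor$ on the window for some $y\notin\mathbb Z+\theta\mathbb Z$. For one of the first $q_i+q_{i+1}$ times $t$, an integer separates $y+t\theta$ from $y+(t+q_i)\theta-p_i$. This $t$ gives the crossing.

**Lemma 3.2.** *Let $n_0$ be large, let $n\ge n_0+6$, and let $W_n$ be a regular window of length $40q_n$. There are $i_0\in[n_0,n_0+5]$, a time $k\in W_n$, and $i$-crossings $[t_i,t_i+q_i]\subset W_n$ for $i_0\le i<n$, such that*
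$$t_i+q_i<k\le t_i+53q_i,\qquad A[t_i,k]\le2^{-(n-i)/6}A(W_n).$$

*Proof.* Suppose a regular window $W_j$ of length $40q_j$ is given, with $j\ge n_0+6$. Let $W'$ be a half of it with $A(W')\le A(W_j)/2$.

Starting at the left end of $W'$, use (C2) to find a $(j-1)$-crossing within time $3q_j$. Starting at the right end of that crossing, find a $(j-2)$-crossing within time $3q_{j-1}$. Continue down to a $(j-6)$-crossing. Let $W_{j-6}$ be the window of length $40q_{j-6}$ that starts where this last crossing ends.

The total time used is at most $12q_j+5q_j<20q_j$, so everything lies in $W'$. For $j-6\le i<j$, the right end of $W_{j-6}$ is at most
$$t_i+q_i+12q_i+40q_{j-6}\le t_i+53q_i .$$

Repeat this for $j=n,n-6,\dots$ until reaching $W_{i_0}$, and let $k$ be the right end of $W_{i_0}$. Each $[t_i,k]$ lies in the half $W'$ chosen at the step that produced $t_i$. This gives the bound on $A$. ∎

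### 3.4. The covering

Suppose that $n\ge n_0+6$ and that
$$[t_n,t_n+q_n]\text{ is an $n$-crossing and }[t_n,t_n+41q_n]\text{ is regular.} \tag{3}$$
Apply Lemma 3.2 to $W_n=[t_n+q_n,t_n+41q_n]$ to obtain $k$. Choose $y\in\bigcap_{t_n\le j\le k}E_j$.

For $i_0\le i\le n$, put $Q_i=E_{t_i}\cap E_{t_i+q_i}$. This interval contains $y$, has $\sigma$-length $\ell_i$, and has endpoints in $\mathcal O_{53q_i}$. Let $H_i$ and $\widehat H_i$ be the closed intervals of $\sigma$-radii $3\ell_i$ and $5\ell_i$ about $y$. Let $R_i=H_i\times(0,|H_i|]\subset\mathbb H$.

Use Lemma 2.3 with $L=100$. By part (a), the components of $H_i\setminus Q_i$ and of $\widehat H_i\setminus H_i$ have lengths comparable to $|H_i|$. By part (b) at level $i-1$,
$$|H_i|\le|H_{i-1}|\le C|Q_i|\le C|H_i|\qquad(i_0<i\le n).$$

**The rings.** Cover the closure of $H_{i-1}\setminus H_i$ by boundedly many intervals $I$ of length $\delta|H_i|$ with $4I\subset\widehat H_{i-1}\setminus Q_i$. Here $\delta>0$ is fixed. For a fixed large $M$, the disk over $I$ with center at height $M|I|$ contains every point of $R_{i-1}$ that lies above $I$ or has height at least $|H_i|$. These disks therefore cover $R_{i-1}\setminus R_i$. Discard those that miss $Y_k$.

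Three pairwise intersecting intervals have a common point. Since $2I$ misses $Q_i$, it must miss $E_{t_i}$ or $E_{t_i+q_i}$. Lemma 3.1, at level $i-1$ with $m=t_i$, gives $\operatorname{diam}T^{(0)}\le C\sqrt{A[t_i,k]}$. Summing over $i_0<i\le n$ with Lemma 3.2, we get
$$\sum_{\text{ring disks}}\operatorname{diam}T^{(0)}\le C\sum_{s\ge0}2^{-s/12}\sqrt{A[t_n,\infty)}\le C'\sqrt{A[t_n,\infty)}. \tag{4}$$

**The center.** In the same way, cover $R_n$ by boundedly many $M$-disks with $4I\subset\widehat H_n$. By Lemma 2.3(b), we can fix $\delta$ so small that
$$2I\text{ contains at most one point of }\mathcal O_{100q_{n+1}}. \tag{5}$$
Call those that meet $Y_k$ the *central disks*.

**The constants.** The numbers $\delta$ and $M$, and the number of disks at each level, depend only on the constant in Lemma 2.3. Fix them. Then fix $n_0$ so that Lemmas 2.3 and 3.1 apply at all levels $\ge n_0$.

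Finally we fix $\varepsilon$. The time $k-t_{i_0}$ is at most $53q_{n_0+5}$. By (1) and uniform continuity, every point of $Y_k$ is within distance $o(1)$ of both $E_{t_{i_0}}$ and $E_{t_{i_0}+q_{i_0}}$ as $\varepsilon\to0$. It is therefore within distance $o(1)$ of $Q_{i_0}$. The components of $H_{i_0}\setminus Q_{i_0}$ have $\sigma$-length at least $2\ell_{n_0+5}$. So we can fix $\varepsilon$, depending only on $n_0$, such that $Y_k\subset R_{i_0}$.

The ring disks and the central disks now cover $Y_k$.

### 3.5. Conclusion

Suppose Theorem 3 fails for this $\varepsilon$. Then for some $\eta>0$ there are sets $Y_0^\nu$ as above, with $\nu\to\infty$ and $\operatorname{diam}\psi(Y_0^\nu)\ge\eta$.

Normalize $x_0\in[0,1]$. Each $N_j$ then has finitely many possible values. After passing to a subsequence, the itineraries converge to a sequence $(N_j)_{j\ge0}$. Windows now refer to this sequence. Whenever a finite part of it is used, we take $\nu$ so large that $Y_0^\nu$ realizes that part.

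**Case 1: irregular windows of some fixed length $s$ begin at arbitrarily large times $m$.**

Take $k=m+s$. Two of the intervals $E_j$, $m\le j\le k$, are at $\sigma$-distance at least $\min_{1\le a\le s}\operatorname{dist}(a\theta,\mathbb Z)>0$. If $z\in Y_m$ were very close to $\mathbb R$, then by (1) the point $G^s(z)$ would be close to both. So $\operatorname{Im}z$ is bounded below on $Y_m$, independently of $m$.

Along a subsequence, the sets $Y_m$ therefore lie, modulo 1, in one compact subset of a fixed small half-disk $W$. Let $\phi_m:\psi(W)\to\Omega$ be the univalent branch of $F^{-m}$ taking $\psi(Y_m)$ to $\psi(Y_0)$. All intermediate images of $\psi(W)$ lie in $\Omega$, since they miss $\Gamma$ and meet $\Omega$.

The preimages of $c$ are dense in $\Gamma$, and points of $\Omega$ arbitrarily near $c$ map into $\Omega^*$. So some disk $B\Subset\psi(W)$ is mapped into $\Omega^*$ by an iterate of $F$. Then $\operatorname{area}\phi_m(B)\le A[m,\infty)\to0$. By Koebe's distortion theorem, $\phi_m$ shrinks compact subsets of $\psi(W)$ to points. This contradicts $\operatorname{diam}\psi(Y_0)\ge\eta$.

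**Case 2: Case 1 fails, but irregular windows begin at arbitrarily large times.**

Given a large $m_0$, let $n$ be maximal such that all windows of length $41q_n$ in $[m_0,\infty)$ are regular. Then $n\to\infty$ as $m_0\to\infty$.

Take an irregular window $[a,b]\subset[m_0,\infty)$ of length $41q_{n+1}$. Let $t_n\ge b$ be the first time at which an $n$-crossing begins. It exists by (C2), because Case 1 fails. Then (3) holds, and we take $k$ and the covering from §3.4.

If $t_n-b\le3q_{n+1}$, put $m=a$. Otherwise put $m=t_n-3q_{n+1}$; then $[m,t_n]$ contains no $n$-crossing. In both cases $[m,t_n]$ is irregular, $m\ge m_0$, and $k-m\le85q_{n+1}$.

Two of the intervals $E_j$, $m\le j\le t_n$, are disjoint. By (5), the interval $2I$ of a central disk cannot meet both. Lemma 3.1 at level $n$ gives $\operatorname{diam}T^{(0)}\le C\sqrt{A[m_0,\infty)}$ for each central disk. With (2) and (4), we get $\eta\le C\sqrt{A[m_0,\infty)}$. This is false for large $m_0$.

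**Case 3: for large $m_0$, all windows in $[m_0,\infty)$ are regular.**

Fix such an $m_0$. For every large $n$, (C2) gives $t_n\in[m_0,m_0+3q_{n+1}]$ satisfying (3). Apply Lemma 3.1 to each central disk, at level $n$ with $m=m_0$.

Either $\operatorname{diam}T^{(0)}\le C\sqrt{A[m_0,\infty)}$, or $(2T)^{(m_0)}$ meets $\Gamma$ and has diameter $o(1)$ as $n\to\infty$. In the latter case, pull back a neighborhood of fixed size $m_0$ times. The degree is at most $d^{m_0}$, so (K1) and (K2) give $\operatorname{diam}T^{(0)}=o(1)$.

Letting $n\to\infty$, we again get $\eta\le C\sqrt{A[m_0,\infty)}$, with $C$ independent of $m_0$. This contradiction proves Theorem 3. ∎

## 4. Proof of Theorem 2

As in [WYZZ, YZZ1], we use Whyburn's criterion [W, p. 113]: a continuum in the sphere is locally connected if and only if its complementary components have locally connected boundaries and only finitely many of them exceed any given positive diameter.

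By (H1), $S$ is bounded. By Eremenko and Lyubich [EL], the Fatou components are simply connected, no orbit in $\mathcal F$ tends to $\infty$, and
$$|zf'(z)/f(z)|\to\infty\quad\text{as }|f(z)|\to\infty. \tag{6}$$
Thus $J\cup\{\infty\}$ is a continuum. It is locally connected exactly when $J$ is, because a continuum cannot fail to be locally connected at just one point.

### 4.1. Necessity of $(*)$

Suppose $J$ is locally connected. By Osborne [O, Theorem 1.1], $J$ is a spider's web, so all Fatou components are bounded. By Whyburn's criterion, their boundary points are accessible.

Suppose an asymptotic value $a$ satisfies $f^m(a)\in\overline U$ for a Fatou component $U$. If $a\in\mathcal F$, the tail of an asymptotic curve lies in one Fatou component, which is impossible.

If $a\in J$, then $a$ is isolated in $S$, so there is a logarithmic tract over $a$. A curve in $U$ landing at $f^m(a)$ lifts to a curve in $\mathcal F$ landing at $a$. That curve lifts to a curve in $\mathcal F$ tending to $\infty$, which is again impossible.

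From now on we assume $(*)$.

### 4.2. Preliminaries

Let $P$ be the closure of the forward orbit of $S$. Every attracting or parabolic cycle attracts a singular value, and Siegel boundaries lie in $P$ [B, Theorem 7]. On a Jordan Siegel boundary the return map is conjugate to an irrational rotation. Hence distinct Siegel disks have disjoint closures.

It follows from (H1) that:

- there are finitely many periodic Fatou components;
- $P$ is compact, and $P\cap J$ is the union of the Siegel boundaries and a finite set $P_0$;
- $P\setminus\partial\Delta$ does not accumulate on $\partial\Delta$, for each Siegel disk $\Delta$;
- every accumulation point of $P$ in $J$ lies in the set $\Theta$ formed by the Siegel boundaries and the parabolic points.

There are no asymptotic values in $\mathcal F$. By (H2) and [BFR, Proposition 2.8], each Fatou component is mapped properly onto its image, with degree at most some $d$. Enlarging $d$, every point of $J$ that is not an asymptotic value has order at most $d$.

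Conditions (H1), (H2) and $(*)$ pass to iterates. In particular, if $\Delta=f^p(\Delta)$ is bounded by a quasicircle, then $(f^p,\partial\Delta)$ is itself a model. So all Siegel disks are tame.

Each $\partial\Delta$ contains a critical point of $f^p$. Otherwise, the branches of $f^{-pn}$ preserving $\Delta$ extend univalently to a Jordan domain $V\supset\overline\Delta$ with $V\cap P\subset\overline\Delta$. By Koebe's theorem, a subsequence converges to the identity on $V$. This is impossible because $V$ meets $J$.

Near this critical point there are two points outside $\overline\Delta$ with a common image outside $\overline\Delta$. So Theorem 3 applies to the model of $\Delta$, with $\Omega$ the side corresponding to the exterior. Its conclusion transfers to $f^p$, and to the iterates of $f^p$, by uniform continuity.

Replace $f$ by an iterate, so that all periodic Fatou components are invariant and all parabolic points have multiplier 1. Choose an open attracting petal in each immediate parabolic basin. Let $K$ be the union of these petals and the closed Siegel disks. Then $f(K)\subset K$.

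Below, $Y$ is connected, $Y_j=f^j(Y)$, and diameters are spherical unless indicated otherwise. We use three facts.

**(E)** For small $\varepsilon$ and every $\eta>0$ there is $\nu$ with this property: if each of $Y_0,\dots,Y_\nu$ misses $K$ and lies in an $\varepsilon$-disk centered on $\Theta$, then $\operatorname{diam}Y<\eta$.

Near a Siegel boundary this is Theorem 3. Near a parabolic point it follows by compactness, since by the flower theorem only the fixed point stays in a small closed disk without entering a petal.

**(F)** For fixed $n$, the diameter of $Y$ is small if $Y_n$ is a sufficiently small subset of a given bounded set.

Otherwise $f^n$ would be constant on the finite part of a nondegenerate Hausdorff limit continuum.

**(SL)** Let $B$ be a disk not contained in a Siegel disk, and let $B'\Subset B$. Suppose $Y_n\subset B'$ and $Y$ lies in a component of $f^{-n}(B)$ that is mapped properly with degree at most $D$. Then $\operatorname{diam}Y\to0$ uniformly as $n\to\infty$.

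This is the classical shrinking lemma; see [BM, Theorem 1] and [YZZ1, Lemma 2.4].

### 4.3. Shrinking

**Proposition 4.1.** *Let $a$ be a boundary point of a periodic Fatou component, or a point outside $P$ and outside the Siegel disks. Then $a$ has a neighborhood $B_a$ such that the connected sets $Y$ with $f^n(Y)\subset B_a\setminus K$ have diameters tending uniformly to $0$ as $n\to\infty$.*

*Proof.* Call a simply connected domain *simple* if it misses $P$, or meets $P$ in a single point that lies in $J$ and is not on the orbit of an asymptotic value.

Every iterated pullback of a simple domain is simple and is mapped onto it by a power map. The degree is at most $d^{\#(S\cap J)}$. Indeed, an orbit in $J$ cannot pass twice from a critical point to the same critical value, since $J$ contains no periodic critical point.

If $a\notin\Theta$, small disks about $a$ are simple by $(*)$, and (SL) applies.

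Now let $a\in\Theta$. Put $X=\{z:\operatorname{dist}(z,\Theta)\le\varepsilon\}\setminus\operatorname{int}K$, with $\varepsilon$ so small that (E) holds and $X\cap P\subset\Theta$.

Each $x\in X$ is the center of a disk $D_x$ such that every component of $f^{-1}(2D_x)$ is simple or lies in an $\varepsilon$-disk centered on $\Theta$. For $x\notin\Theta$, take $2D_x$ disjoint from $P$. For $x\in\Theta$ and a small disk, each component contains exactly one preimage of $x$, and only finitely many components meet $P$. Preimages outside $\Theta$ are not accumulation points of $P$, so it suffices to shrink the disk.

Cover $X$ by finitely many $D_x$, with Lebesgue number $\eta_0$.

Let $Y_n\subset B(a,\delta)\setminus K$. All earlier $Y_i$ also miss $K$. Let $j$ be least such that each of $Y_j,\dots,Y_n$ lies in an $\varepsilon$-disk centered on $\Theta$. For a fixed small $\delta$ we have $\operatorname{diam}Y_j<\eta_0$: use (E) if $n-j$ is large, and (F) otherwise. So $Y_j$ lies in one of the $D_x$.

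If $j\ge1$, then by minimality $Y_{j-1}$ lies in a simple component of $f^{-1}(2D_x)$. Given $\eta>0$, (SL) therefore gives $j_0$ such that $\operatorname{diam}Y<\eta$ whenever $j\ge j_0$. If $j<j_0$, then $\operatorname{diam}Y_j\to0$ as $n\to\infty$ by (E), and (F) finishes the proof. ∎

It follows that **$f$ has no wandering domains**. On a wandering domain, some subsequence of the iterates would converge to a finite constant $a\in J$. By [BHKMT], $a$ is an accumulation point of $P$, so $a\in\Theta$. Proposition 4.1 would then force a closed disk in the wandering domain to have diameter zero.

### 4.4. Fatou components are bounded Jordan domains

We start with a remark on preimages. Let $V$ be a bounded Jordan domain, and let $V'$ be a component of $f^{-1}(V)$ that is mapped properly.

No sequence tending to $\infty$ in $V'$ has images converging to a point $w$ of finite order. Indeed, the images would eventually lie in a small connected open subset of $V$ near $w$. Its preimage in $V'$ has finitely many components, and they are bounded.

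If $V'$ is bounded, its boundary is locally connected, and it is a Jordan domain by the maximum principle. By $(*)$, it therefore suffices to treat an invariant attracting or parabolic basin $U$.

Let $e$ be the degree of $f:U\to U$. Pull back a small forward invariant disk about the attracting point, or the chosen petal. By the remark and the properness of $f|_U$, this gives bounded Jordan domains $U_0\subset U_1\subset\cdots$ that exhaust $U$. Each set $\overline{U_n}\setminus U_{n+1}$ is finite and consists of iterated preimages of the parabolic point.

Renumber so that $P\cap U\subset U_0$. Then $f:\overline{U_{n+1}}\setminus U_1\to\overline{U_n}\setminus U_0$ is a covering of degree $e$.

Parametrize $\partial U_0$ and $\partial U_1$ by $\gamma_0,\gamma_1:\mathbb R/\mathbb Z\to\mathbb C$, with $f(\gamma_1(t))=\gamma_0(et)$. Join them by a homotopy in $\overline{U_1}\setminus U_0$. Lifting it repeatedly gives a continuous family $\gamma_s$, $s\ge0$, such that
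$$f(\gamma_{s+1}(t))=\gamma_s(et)$$
and $\gamma_n$ parametrizes $\partial U_n$. These curves lie in $X\setminus K$, where now $X=\overline U\setminus U_0$.

Let $\rho$ be the complete metric $|dz|/\max(1,|z|)$.

**Claim.** *There are $\delta\in(0,1)$ and $\omega_n\to0$ with this property: if $Y_0,\dots,Y_n\subset X\setminus K$ and $\operatorname{diam}_\rho Y_n\le\delta$, then $\operatorname{diam}_\rho Y\le\omega_n$.*

*Proof.* By (6), there is $R$ such that
$$\operatorname{diam}_\rho Y_{i-1}\le\tfrac12\operatorname{diam}_\rho Y_i \tag{7}$$
whenever $\operatorname{diam}_\rho Y_i\le1$ and $Y_i$ is not contained in $X_R:=X\cap\{|z|\le R\}$.

If instead $Y_i$ is a small subset of $X_R$, then $\operatorname{diam}_\rho Y_{i-1}$ is uniformly small. To see this, note that all points of the compact set $X_R$ have order at most $d$. By (K1), $Y_{i-1}$ has small hyperbolic diameter in a simply connected preimage $V$ of a small disk. Such a $V$ cannot contain a certain fixed disk $\{|z|\le R'\}$. So $\operatorname{dist}(z,\partial V)\le|z|+R'$ in the Euclidean metric, and Koebe's theorem gives the assertion.

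Cover $X_R$ by finitely many neighborhoods $B_a$ from Proposition 4.1, and take $\delta$ smaller than a Lebesgue number. If no $Y_i$ with $1\le i\le n$ lies in $X_R$, then (7) gives the bound $2^{-n}$.

Otherwise, let $j$ and $m$ be the first and last such indices. By (7), $\operatorname{diam}_\rho Y_m\le2^{m-n}\delta$. Apply Proposition 4.1 when $m-j$ is large, and (F) otherwise. This shows that $Y_j$ is uniformly small when $\delta$ is small, and that $\operatorname{diam}Y_j\to0$ as $n-j\to\infty$. The same then holds for $\operatorname{diam}_\rho Y_{j-1}$.

Fix $\delta$ so that this last diameter is at most 1. Then (7) gives $\operatorname{diam}_\rho Y\le2^{1-j}\operatorname{diam}_\rho Y_{j-1}$. Since $j\ge n/2$ or $n-j\ge n/2$, the claim follows. ∎

Choose $b$ with $\omega_b\le\delta/2$. Let $\kappa(u)$ be the least number such that every path $s\mapsto\gamma_s(t)$, $0\le s\le u$, can be cut into at most $\kappa(u)$ subpaths of $\rho$-diameter at most $\delta$. It is finite by uniform continuity. It plays the role of the homotopy complexity in [WYZZ].

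Lifting by $f^b$ and joining consecutive pieces in pairs gives
$$\kappa(u+b)\le\kappa(b)+\lceil\kappa(u)/2\rceil .$$
Hence $\kappa(u)\le2\kappa(b)$ for all $u$. Lifting by $f^n$ now gives
$$\operatorname{dist}_\rho(\gamma_n(t),\gamma_{n+u}(t))\le2\kappa(b)\,\omega_n .$$

So $\gamma_n$ converges uniformly to a closed curve in $\mathbb C$. Thus $U$ is bounded, and $\partial U$ is the image of this curve, hence locally connected. By the maximum principle, $U$ is a Jordan domain.

Finally, $\partial U$ misses $K$. If it met a Siegel boundary, it would contain that boundary by invariance. The two Jordan curves would then coincide, which is impossible.

### 4.5. The diameters tend to zero

Let $U$ be an invariant Fatou component, and let $V$ be a component that first lands on $U$ at time $n\ge1$. The components $V,f(V),\dots,f^n(V)$ are distinct, and only finitely many components meet $S$. So the covering $f^n:\partial V\to\partial U$ has degree at most a constant $D$.

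If $U$ is a basin, cut $\partial U$ into $M$ arcs, each contained in some $B_a\setminus K$. Then $\partial V$ consists of at most $MD$ lifts of these arcs. By Proposition 4.1, $\operatorname{diam}V\to0$ uniformly as $n\to\infty$.

Let $U=\Delta$ be a Siegel disk, and let $w\in\partial V$ be a critical point of $f^n$. Then $f^{n-1}(w)$ is a critical point of $f$, or it lies in $P_0\cup\partial\Delta$. If it lies on $\partial\Delta$, it is a common boundary point of two components of $f^{-1}(\Delta)$, so it is again critical. Hence $f^n(w)$ lies in the fixed finite set $(S\cup f(P_0))\cap\partial\Delta$.

Cut $\partial\Delta$ at these points, and at finitely many others, into $M$ open arcs, each contained in some $B_a$. Along a lift of such an arc to $\partial V$, the map $f^n$ is locally injective. So every compact subarc of the lift lies in the closure of a connected outer collar $Y$ with $f^n(Y)\subset B_a\setminus K$. Proposition 4.1 again gives $\operatorname{diam}V\to0$ uniformly.

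For fixed $n$, only finitely many components of $f^{-n}(U)$ meet a given compact set, because $U$ is a Jordan domain and $f^n$ is locally a power map. Hence only finitely many Fatou components exceed a given spherical diameter. Whyburn's criterion proves Theorem 2. ∎

## 5. Proof of Theorem 1

**(a)** Let $f(z)=e^{2\pi i\theta}\sin z$, and let $\Delta$ be its Siegel disk at $0$. We use Zhang's theorem and the surgery that proves it [Z, Theorem 1 and §2]. For $\theta$ of PZ type, they provide:

- a meromorphic function $F$ on $\mathbb C^*$, symmetric in the unit circle $\mathbb T$, whose restriction to $\mathbb T$ is a homeomorphism with rotation number $\theta$ and critical points $\pm1$;
- a homeomorphism $\varphi$ of $\mathbb C$ with $\varphi(\mathbb D)=\Delta$, $\varphi(\pm1)=\pm\pi/2$, and $\varphi\circ F=f\circ\varphi$ on $\mathbb C\setminus\mathbb D$.

We check that $(F,\mathbb T)$ is a model. Condition (M1) follows from the conjugacy. The map $f$ has simple critical points, critical values $\pm e^{2\pi i\theta}\in\partial\Delta$, and no finite asymptotic values. By the conjugacy and the symmetry, $F$ has bounded local degrees, its critical values are $F(\pm1)\in\mathbb T$, and its only asymptotic values are $0$ and $\infty$. The last two points lie outside the domain of $F$. This gives (M2) and (M3), so $\Delta$ is tame.

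The postsingular set of $f$ is $\partial\Delta$, so there is no other Siegel disk. Conditions (H1), (H2) and $(*)$ are immediate, and Theorem 2 applies.

**(b)** By Fagella [Fa, §4.3], as stated in [YZZ1, §4.1], there is $\lambda$ with $|\lambda|>1$ such that $f(z)=\lambda ze^z$ has a quadratic-like renormalization of period two around $-1$ that is hybrid equivalent to $e^{2\pi i\theta}z+z^2$.

By [PZ], a homeomorphism of the plane conjugates this polynomial, outside its Siegel disk, to a Blaschke product
$$e^{2\pi it}z^2\frac{z-3}{1-3z}$$
outside $\mathbb D$. The critical points of the Blaschke product are $1\in\mathbb T$ and the fixed points $0$ and $\infty$. It is therefore a model.

Thus $f$ has a tame Siegel disk $\Delta$ of period two whose boundary contains the only critical point $-1$. The disk $f(\Delta)$ is also tame, because $f$ is univalent near its closure and commutes with $f^2$. The postsingular set consists of these two boundaries and $0$, so there are no other Siegel disks.

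The only finite asymptotic value is the repelling fixed point $0$. It lies on neither Siegel boundary, and there are no attracting or parabolic basins. Hence (H1)–(H3) and $(*)$ hold, and Theorem 2 applies. ∎

## References

[B] W. Bergweiler, *Iteration of meromorphic functions*, Bull. Amer. Math. Soc. 29 (1993), 151–188.

[BFR] W. Bergweiler, N. Fagella, L. Rempe-Gillen, *Hyperbolic entire functions with bounded Fatou components*, Comment. Math. Helv. 90 (2015), 799–829.

[BHKMT] W. Bergweiler, M. Haruta, H. Kriete, H. Meier, N. Terglane, *On the limit functions of iterates in wandering domains*, Ann. Acad. Sci. Fenn. Ser. A I Math. 18 (1993), 369–375.

[BM] W. Bergweiler, S. Morosawa, *Semihyperbolic entire functions*, Nonlinearity 15 (2002), 1673–1684.

[DL] D. Dudko, W. R. Lim, *Uniform bounds for bubbles of neutral quadratic polynomials*, arXiv:2609.15500.

[EL] A. Eremenko, M. Lyubich, *Dynamical properties of some classes of entire functions*, Ann. Inst. Fourier 42 (1992), 989–1020.

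[Fa] N. Fagella, *Limiting dynamics for the complex standard family*, Internat. J. Bifur. Chaos 5 (1995), 673–699.

[O] J. W. Osborne, *Spiders' webs and locally connected Julia sets of transcendental entire functions*, Ergodic Theory Dynam. Systems 33 (2013), 1146–1161.

[P1] C. L. Petersen, *Local connectivity of some Julia sets containing a circle with an irrational rotation*, Acta Math. 177 (1996), 163–224.

[P2] C. L. Petersen, *On holomorphic critical quasi-circle maps*, Ergodic Theory Dynam. Systems 24 (2004).

[PZ] C. L. Petersen, S. Zakeri, *On the Julia set of a typical quadratic polynomial with a Siegel disk*, Ann. of Math. 159 (2004), 1–52.

[SY] W. Su, F. Yang, *Sierpiński carpet Julia sets of transcendental entire functions*, arXiv:2609.22740.

[W] G. T. Whyburn, *Analytic Topology*, Amer. Math. Soc., 1942.

[WYZZ] S. Wang, F. Yang, G. Zhang, Y. Zhang, *Local connectivity of Julia sets of some rational maps with Siegel disks*, arXiv:2106.07450.

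[YZZ1] F. Yang, G. Zhang, Y. Zhang, *Local connectivity of Julia sets of some transcendental entire functions with Siegel disks*, arXiv:2505.04944.

[YZZ2] F. Yang, G. Zhang, Y. Zhang, *A new premodel for bounded type Siegel disks of some transcendental entire functions*, arXiv:2611.22364.

[Z] G. Zhang, *On PZ type Siegel disks of the sine family*, Ergodic Theory Dynam. Systems 36 (2016), 973–1006; numbering as in arXiv:0812.0431.
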